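\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\lng}{\operatorname{lng}}

\begin{document}

\title[Spectra of a Cantor measure: short proofs]
{Short proofs of the Dutkay--Han--Sun theorems on the spectra of a Cantor measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han and Sun described the maximal sets of orthogonal exponentials for
the quarter Cantor measure by labelings of the binary tree, and showed that
such a set is a basis if a ``good'' path starts at every vertex. We give short,
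self-contained proofs of both theorems. Completeness is obtained by stopping a
random walk on the tree when its last two labels are neither $00$ nor $33$. At
such a vertex a good path has probability bounded below, and this forces the
walk to spell an integer almost surely. We take good paths in the form used in
the original proof. The definition printed there is slightly wider, and we show
by an example that the completeness theorem is false for the wider class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fourier series on an interval have an analogue for every measure whose $L^2$
space has an orthonormal basis of exponentials. For Lebesgue measure on a
domain, Fuglede \cite{Fug74} conjectured that such a basis exists exactly when
the domain tiles by translations. Tao \cite{Tao04} found the first
counterexample. Here we are concerned with a singular measure on the line.

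\begin{definition}
Write $e_\lambda(x):=e^{2\pi i\lambda x}$ and let $\mu$ be a probability measure
on $\br$. A set $\Lambda\subset\br$ is \emph{orthogonal} if the functions
$e_\lambda$, $\lambda\in\Lambda$, are pairwise orthogonal in $L^2(\mu)$. It is a
\emph{spectrum} for $\mu$ if they form an orthonormal basis.
\end{definition}

The quarter Cantor measure $\mu_4$ is the law of $\sum_{j\geq1}a_j4^{-j}$, where
the $a_j$ are independent and uniform in $\{0,2\}$. For continuous $f$ it
satisfies
\begin{equation}\label{eqinv}
\int f\,d\mu_4=\frac12\int\left(f\Big(\frac x4\Big)
+f\Big(\frac{x+2}4\Big)\right)d\mu_4(x).
\end{equation}
Jorgensen and Pedersen \cite{JP98} discovered that $\mu_4$ has a spectrum, and
more spectra appeared in \cite{Str00,LW02,DJ06}. Dutkay, Han and Sun
\cite{DHS09} then proved two general theorems. The first identifies the maximal
orthogonal sets with certain labelings of the binary tree. The second says that
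a labeling gives a spectrum if a good path starts at each vertex. The first
theorem was extended to other Cantor measures in \cite{DHL13,Zub26}, and further
completeness criteria were proved by Dai, He and Lai \cite{DHL13} and by Dai
\cite{Dai16}.

The completeness proofs in \cite{DHS09} and \cite{Dai16} have a common plan. One
finds a lower bound for $|\widehat\mu_4|$ that can be used at \emph{every}
vertex, sums it over a fixed level of the tree, and controls the errors made in
truncating the sums and products. In \cite{DHS09} the bound must also hold near
the points $0$ and $1$, which requires two further constructions of paths.

We use the bound only at the vertices whose last two labels are neither $00$ nor
$33$. At these vertices the argument of $\widehat\mu_4$ is at distance at least
$1/16$ from $\bz$, so the bound is nearly immediate. No other vertices are
needed, because a path that eventually avoids these ones is already an integer.
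Summing over first visits to them, in place of a fixed level, gives a single
inequality \eqref{eqkey} with no error terms, and the theorem follows.

Several ingredients come from earlier work. Lemma \ref{lemjp} is the criterion
of \cite{JP98}. Path measures whose atoms are infinite products were used in
\cite{CR90,DGH00,Gun00} for wavelets and in \cite{DJ06} for fractal measures.
The factorization into blocks in Lemma \ref{lemgood} is that of
\cite[Lemma 3.13]{DHS09}. Dai, who uses the digits $-1,0,1,2$, already exploits
the fact that a nonzero digit moves the argument away from the integers
\cite[Lemmas 3.2 and 3.3]{Dai16}. The first visit argument is an elementary case
of L\'evy's zero--one law. A similar decomposition occurs in
\cite[Lemma 3.2]{DFK24}, where it serves to study random labelings and
completeness is quoted from \cite{DHS09}. Our contribution is the choice of
stopping rule, which lets these ingredients give the theorem directly.

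One point about the statement needs care. The definition of a good path printed
in \cite{DHS09} allows some paths that the proof there does not treat, and with
those paths allowed the theorem is false. We prove the theorem for all the paths
that the original proof treats.

Section \ref{secpre} fixes the notation. Section \ref{secmain} contains the two
proofs (Theorems \ref{thmax} and \ref{thspec}). In Section \ref{secoth} we
recover the application to bounded digit sets, and in Section \ref{secrem} we
compare the two definitions and give the counterexample. Numbered references to
\cite{DHS09,Dai16,DFK24} are to the arXiv versions.

\section{Preliminaries}\label{secpre}

We first set up base 4 expansions, and then record how the Fourier transform of
$\mu_4$ interacts with them.

\begin{definition}
For a word $v=d_0\dots d_{n-1}$ with digits in $\{0,1,2,3\}$, put
\[
[v]:=\sum_{j<n}4^jd_j,\qquad v*k:=[v]+4^nk,\qquad
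\tau_v(x):=\frac{x+[v]}{4^n},\qquad(k\in\bz,\ x\in\br).
\]
The \emph{base 4 expansion} of $k\in\bz$ is the unique sequence $d_0d_1\dots$
with $[d_0\dots d_{n-1}]\equiv k\pmod{4^n}$ for all $n$.
\end{definition}

The expansions of $0$ and $-1$ are $\underline0:=000\dots$ and
$\underline3:=333\dots$, and the expansion of $v*k$ is $v$ followed by that of
$k$. Every integer has the form $v*0$ or $v*(-1)$. We may therefore identify the
integers with the sequences that end in $\underline0$ or $\underline3$. Note
also that $\tau_v$ maps $[0,1]$ into itself.

Let $\widehat\mu_4(t):=\int e_t\,d\mu_4$, $F:=|\widehat\mu_4|^2$ and
$m(t):=\cos^2(2\pi t)$. The function $m$ has period $\frac12$. For a word $v$ of
length $n$ put
\[
W_x(v):=\prod_{j=1}^nm\Big(\frac{x+[v]}{4^j}\Big).
\]

\begin{lemma}\label{lemF}
\mbox{}
\begin{enumerate}
\item[(i)] $F(t)=\prod_{j\geq1}m(t/4^j)$, and the real zeros of $F$ are the
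integers $4^n(2l+1)$, $n\geq0$, $l\in\bz$.
\item[(ii)] $F(x+v*k)=W_x(v)\,F(\tau_v(x)+k)$ for all words $v$, $k\in\bz$ and
$x\in\br$.
\item[(iii)] For distinct integers $a,b$, we have $e_a\perp e_b$ if and only if
the first digits in which $a$ and $b$ differ have opposite parity.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqinv}, $F(t)=m(t/4)F(t/4)$, so
$F(t)=F(t/4^n)\prod_{j=1}^nm(t/4^j)$. This gives (i), since $F(t/4^n)\to1$. It
gives (ii) on taking $t=x+v*k$ and using the periodicity of $m$. If $a,b$ first
differ in position $n$, with digits $d,d'$, then $a-b=4^n(d-d'+4l)$ with
$l\in\bz$ and $4\nmid d-d'$. By (i), this is a zero of $F$ exactly when $d-d'$
is odd.
\end{proof}

\section{Main results}\label{secmain}

We treat maximality first and completeness second. Neither proof depends on the
other.

\subsection{Maximal sets of orthogonal exponentials}

\begin{definition}[\cite{DHS09}]\label{deflab}
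A \emph{spectral labeling} $\cl$ assigns a digit in $\{0,1,2,3\}$ to each edge
of the infinite rooted binary tree, in such a way that
\begin{enumerate}
\item[(i)] one even and one odd edge leave each vertex;
\item[(ii)] each vertex is the start of an infinite path whose labels end in
$\underline0$ or $\underline3$.
\end{enumerate}
A path is identified with its sequence of labels, and a vertex with the word
read on the way to it from the root.
\end{definition}

\begin{definition}
The set $\Lambda(\cl)$ consists of the integers whose base 4 expansions are
paths from the root.
\end{definition}

By Lemma \ref{lemF}(iii), every $\Lambda(\cl)$ is orthogonal.

\begin{theorem}[{\cite[Theorem 3.3]{DHS09}}]\label{thmax}
A set $\Lambda\subset\br$ containing $0$ is a maximal orthogonal set for $\mu_4$
if and only if $\Lambda=\Lambda(\cl)$ for some spectral labeling $\cl$.
\end{theorem}

\begin{proof}
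Both directions follow from two observations.

(a) \emph{Every orthogonal set $\Gamma\ni0$ is contained in some
$\Lambda(\cl)$.} By Lemma \ref{lemF}, $\Gamma\subset\bz$, and the prefixes of
the elements of $\Gamma$ form a tree in which each vertex has either one child
or two children of opposite parity. Wherever there is only one child, add a
child of the other parity, and grow from it a full binary tree with labels $0$
and $1$. The old vertices lie on elements of $\Gamma$, and the path
$\underline0$ starts at each new vertex. So this is a spectral labeling $\cl$,
and $\Gamma\subset\Lambda(\cl)$.

(b) \emph{If $\Lambda(\cl)\subset\Lambda(\cl')$, then
$\Lambda(\cl)=\Lambda(\cl')$.} Each vertex of $\cl$ is a prefix of an element of
$\Lambda(\cl)$, hence a vertex of $\cl'$. Both trees have $2^n$ vertices of
length $n$, so they consist of the same words.

If $\Lambda$ is maximal, (a) gives $\Lambda=\Lambda(\cl)$. Conversely, let
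$0\in\Lambda(\cl)\subset\Gamma$ with $\Gamma$ orthogonal. Then
$\Gamma\subset\Lambda(\cl')$ for some $\cl'$ by (a), and
$\Gamma=\Lambda(\cl)$ by (b).
\end{proof}

\subsection{Spectral sets}

\begin{definition}\label{defgood}
The \emph{length} $\lng(k)$ of an integer $k$ is the least $n$ such that its
digits from position $n$ on form $\underline0$ or $\underline3$. Thus
$\lng(k)\leq Q$ means $-4^Q\leq k<4^Q$. For integers $P,Q\geq0$, a path is
\emph{$(P,Q)$-good} if it is a concatenation
\begin{equation}\label{eqgood}
\omega=(0^{r_1}2)(0^{r_2}2)\cdots(0^{r_p}2)*k,
\qquad 0\leq p\leq P,\quad\lng(k)\leq Q.
\end{equation}
Here $0^r$ is a run of $r$ zeros, and the $r_i\geq0$ are arbitrary.
\end{definition}

See Remark \ref{remdef} for the comparison with the wording in \cite{DHS09}.

\begin{theorem}[{\cite[Theorem 3.10]{DHS09}}]\label{thspec}
Let $P,Q\geq0$, and let $\cl$ be a spectral labeling in which a $(P,Q)$-good
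path starts at every vertex. Then $\Lambda(\cl)$ is a spectrum for $\mu_4$.
\end{theorem}

The proof uses the standard test for completeness and one estimate.

\begin{lemma}[\cite{JP98}]\label{lemjp}
An orthogonal set $\Lambda$ is a spectrum for $\mu_4$ if and only if
$\sum_{\lambda\in\Lambda}F(x+\lambda)=1$ for all $x\in[0,1]$.
\end{lemma}

\begin{proof}
Let $H$ be the closed span of the $e_\lambda$. The sum is the squared norm of
the projection of $e_{-x}$ onto $H$, so it equals $1$ exactly when
$e_{-x}\in H$. If this holds on $[0,1]$ and $f\perp H$, then the Fourier
transform of $f\,d\mu_4$ is an entire function vanishing on $[0,1]$. Hence
$f=0$.
\end{proof}

\begin{lemma}\label{lemgood}
Let $K:=[\frac1{16},\frac{15}{16}]$. There is $\delta=\delta(P,Q)>0$ such that
$F(y+\omega)\geq\delta$ for all $y\in K$ and all $(P,Q)$-good $\omega$.
\end{lemma}

\begin{proof}
Since $F$ is continuous and vanishes only at integers,
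\[
c:=\min\{F(y+k)\,|\,y\in K,\ k\in\bz,\ |k|\leq4^Q\}\in(0,1].
\]
Let $v=0^r2$ and $y\in K$. As $[v]=2\cdot4^r$ and $m$ has period $\frac12$,
\[
W_y(v)=\prod_{j=1}^{r+1}m\Big(\frac y{4^j}\Big)\geq F(y)\geq c,
\qquad \tau_v(y)=\frac12+\frac y{4^{r+1}}\in K.
\]
Applying Lemma \ref{lemF}(ii) to each block of \eqref{eqgood} in turn, we get
$F(y+\omega)\geq c^pF(y'+k)$ for some $y'\in K$. Take $\delta:=c^{P+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thspec}]
Fix $x\in[0,1]$. Let $\Omega$ be the space of infinite paths from the root, so
that $\Lambda:=\Lambda(\cl)\subset\Omega$. Let $\Omega_v$ be the set of paths
through the vertex $v$. For a digit $d$ we have
\[
W_x(vd)=W_x(v)\cos^2\Big(\frac\pi2\big(\tau_v(x)+d\big)\Big).
\]
The values of the last factor for an even and an odd $d$ add up to $1$, so they
are the transition probabilities of a random walk down the tree. Its law $\bp$
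on $\Omega$ satisfies $\bp(\Omega_v)=W_x(v)$. If $v$ is the prefix of length $n$
of $\lambda\in\Lambda$, then $W_x(v)=\prod_{j=1}^nm((x+\lambda)/4^j)$. Letting
$n\to\infty$ gives
\begin{equation}\label{eqatom}
\bp(\{\lambda\})=F(x+\lambda),\qquad(\lambda\in\Lambda).
\end{equation}
By Lemma \ref{lemjp}, it is enough to show that $\bp(\Lambda)=1$.

Call a vertex $v=uab$ a \emph{turn} if its last two digits $ab$ are neither $00$
nor $33$. Then $1\leq a+4b\leq14$, so
$\tau_v(x)=(\tau_u(x)+a+4b)/16\in K$. If $\omega$ is a good path from a turn
$v$, then $v*\omega\in\Lambda\cap\Omega_v$. Hence, by \eqref{eqatom} and Lemmas
\ref{lemF}(ii) and \ref{lemgood},
\[
\bp(\Lambda\cap\Omega_v)\geq F(x+v*\omega)
=W_x(v)F(\tau_v(x)+\omega)\geq\delta\,\bp(\Omega_v).
\]

Let $E_n$ be the set of paths that visit a turn of length at least $n$. Sorting
these paths by the first such turn $v$ partitions $E_n$ into sets $\Omega_v$.
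Therefore
\begin{equation}\label{eqkey}
\bp(\Lambda\cap E_n)\geq\delta\,\bp(E_n).
\end{equation}
A path visits only finitely many turns exactly when it ends in $\underline0$ or
$\underline3$. So $E_n$ decreases to $\Omega\setminus\Lambda$, and in the limit
\eqref{eqkey} reads $0\geq\delta\,\bp(\Omega\setminus\Lambda)$.
\end{proof}

\section{Other digits}\label{secoth}

The main application of Theorem \ref{thspec} in \cite{DHS09} concerns digits
outside $\{0,1,2,3\}$. It needs only the case $P=0$, as we now check. The pair
of digits $\{0,1\}$ gives the spectrum of Jorgensen and Pedersen.

\begin{corollary}[{\cite[Theorem 4.4(ii)]{DHS09}}]
At each vertex of the binary tree, mark one outgoing edge with $0$ and the other
with an odd integer, and assume that the marks are bounded. Let $\Lambda$ be the
set of integers $\lambda$ for which some path from the root, with marks
$a_0,a_1,\dots$, satisfies $\lambda\equiv\sum_{j<n}4^ja_j\pmod{4^n}$ for all
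$n$. Then $\Lambda$ is a spectrum for $\mu_4$.
\end{corollary}

\begin{proof}
Choose $Q$ so that all marks have modulus at most $4^Q$. At the vertex reached
by the marks $a_0,\dots,a_{n-1}$, write $s:=\sum_{j<n}4^ja_j=v*k$ with $v$ a
word of length $n$. The sums at its two children are $s$ and $s+4^na$ with $a$
odd. Their expansions begin with $v$ and continue with digits of opposite
parity. Use these two digits as the labels of the two edges. In the resulting
labeling $\cl$, the word read on the way to our vertex is $v$. Following the
marks $0$ from there leaves $s$ unchanged, so $k$ is a path from $v$. Since
$|s|<4^{n+Q}$, we have $-4^Q\leq k<4^Q$, and this path is $(0,Q)$-good. Thus
$\cl$ is a spectral labeling to which Theorem \ref{thspec} applies, and
$\Lambda(\cl)=\Lambda$ by construction.
\end{proof}

\section{Further remarks}\label{secrem}

It remains to explain why good paths were defined by \eqref{eqgood}.

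\begin{remark}\label{remdef}
Definition 3.9 of \cite{DHS09} allows all paths $w*k$, where $w$ is a nonempty
word in the digits $0,2$ with fewer than $P$ twos, and $\lng(k)\leq Q$. Let us
call these paths \emph{weakly $(P,Q)$-good}. In the proof of
\cite[Lemma 3.13]{DHS09}, however, the path is written as
\[
2\cdot4^{n_1}+\dots+2\cdot4^{n_p}+4^{n_p+1}k,\qquad\lng(k)\leq Q,
\]
so the tail $k$ begins immediately after a $2$. This is the form
\eqref{eqgood}.

To see the difference, write $w=u0^r$, where $u$ is empty or ends in $2$. If
$k=0$, or if the first nonzero digit of $k$ is $2$, then $w*k$ is $(P,Q)$-good.
If that digit is odd, then $w*k$ is $(P,Q+r)$-good. Theorem \ref{thspec}
therefore applies to weakly good paths as long as the runs $r$ in this last case
are bounded. The next example, a variant of \cite[Example 4.8]{DHS09}, shows
that this proviso cannot be dropped. We have not seen the discrepancy pointed
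out before, although the criterion in \cite[Theorem 2.4]{Dai16} does count the
zeros that precede an odd digit.
\end{remark}

\begin{example}
We construct a spectral labeling $\cl$ with a weakly $(2,1)$-good path from
every vertex, for which $\Lambda(\cl)$ is not a spectrum.

Give the vertices addresses in the letters $L,R$ (left and right). Call a vertex
\emph{special} if its address is $uL^n$, where $u$ has length $n\geq1$ and ends
in $R$. Label the left and right edges by $1$ and $2$, respectively, at special
vertices, and by $0$ and $1$ at all other vertices.

A path that always goes left meets at most one special vertex. From a vertex
that is not special, it therefore reads $\underline0$ or $0^r1\underline0$ with
$r\geq1$. From a special vertex, one step right followed by steps to the left
reads $20^r1\underline0$. All these paths are weakly $(2,1)$-good. In
particular, $\cl$ is a spectral labeling.

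The label $3$ never occurs, and $0$ occurs only on left edges, so every element
of $\Lambda(\cl)$ eventually goes left forever. The address $LLL\dots$ gives
$\lambda=0$. For each $n\geq1$ there are $2^{n-1}$ addresses $uLLL\dots$ with
$u$ of length $n$ ending in $R$. Each of them reads $v0^n1\underline0$ for a
word $v$ of length $n$, and gives $\lambda=[v]+4^{2n}$. Keep only the factor
$j=2n+1$ in Lemma \ref{lemF}(i). Since $1+[v]\leq4^n$,
\[
F(1+\lambda)\leq m\Big(\frac14+\frac{1+[v]}{4^{2n+1}}\Big)
=\sin^2\Big(2\pi\frac{1+[v]}{4^{2n+1}}\Big)\leq\frac{\pi^2}4\,16^{-n}.
\]
As $F(1)=0$, we obtain
\[
\sum_{\lambda\in\Lambda(\cl)}F(1+\lambda)
\leq\frac{\pi^2}4\sum_{n\geq1}2^{n-1}16^{-n}=\frac{\pi^2}{56}<1.
\]
By Lemma \ref{lemjp}, $\Lambda(\cl)$ is not a spectrum.
\end{example}

\end{document}
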